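\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ind}{\operatorname{ind}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Stable constraint maps: bubbles vs free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Figalli, Guerra, Kim and Shahgholian proved that an energy-minimizing map into the exterior of a uniformly convex obstacle in $\R^m$ is continuous near its free boundary. They later asked for a corresponding theory of stable maps. We show that the outcome depends on the dimension of the target.

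If $m\neq3$, stationary constraint maps of bounded Morse index form a compact class, and they are $C^{1,1}$ in a uniform neighborhood of the free boundary. The proof uses quantitative unique continuation below the critical scale to show that a bubble lies exactly on the obstacle.

If $m=3$, the statement is false. We construct a stable stationary map from the four-dimensional ball to the exterior of a round ball whose only discontinuity is a free boundary point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be a domain. Let $M\subset\R^m$, $m\ge2$, be the exterior of a smooth compact convex body whose boundary has positive principal curvatures. We call $M^c$ a \emph{uniformly convex obstacle}, write $\rho$ for the distance to it, and set $\nu:=\nabla\rho$. A map $u\in W^{1,2}(\Omega;\overline M)$ is a \emph{stationary constraint map} if it solves
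\begin{equation}\label{eq:EL}
\Delta u=-\Hess\rho_u(Du,Du)\,\nu(u)\,\chi_{u^{-1}(\partial M)}\quad\text{in }\Omega
\end{equation}
in the weak sense, and
\begin{equation}\label{eq:stat}
\int_\Omega\big(|Du|^2\delta_{ij}-2D_iu\cdot D_ju\big)D_iX^j\,dx=0\qquad\forall\,X\in C_c^\infty(\Omega;\R^n).
\end{equation}
These are the outer and inner Euler--Lagrange equations of the Dirichlet energy under the constraint $u\in\overline M$.

Two sets are attached to such a map. The \emph{singular set} $\Sigma(u)$ is the complement of the largest open set on which $u$ is continuous. The \emph{free boundary} is the boundary in $\Omega$ of the open set $u^{-1}(M):=\{x\notin\Sigma(u):u(x)\in M\}$. Figalli, Guerra, Kim and Shahgholian \cite{FGKS} proved that, for energy minimizers, these two sets are disjoint. Their argument bounds the frequency of $u$ at the \emph{critical scale}, where the normalized energy reaches the regularity threshold. It then turns this bound into the exact vanishing of $\rho\circ u$, by an iteration of De Giorgi type.

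The frequency bound comes from the compactness of minimizers. Stationary maps are not compact, since harmonic spheres can bubble off. In the subsequent survey \cite[Section 2 and Problem 7.5]{Survey}, the same authors ask for a class of non-minimizing maps to which their theory applies, and they propose stable maps as a candidate. They also point out that stability itself needs a definition, because constraint maps are not $C^2$. This leads to the question studied here:
\begin{center}
\emph{Must a stable, or merely stationary, constraint map be continuous near its free boundary?}
\end{center}
We answer both versions for every $n\ge4$ and every $m$. For stable maps with $m\neq3$ we also cover $n=3$.

\subsection{Earlier work}

Constraint maps go back to Hildebrandt \cite{H} and Tomi \cite{T}. Partial regularity and compactness of minimizers are due to Duzaar, Fuchs and Luckhaus \cite{D,DF,L}, and weak solutions were studied by Chen and Musina \cite{CM}. The free boundary point of view was developed in \cite{FKS,FGKS,Survey}. More recent contributions, such as \cite{DLLM,Liu,Z}, also concern minimizers. The closest result to ours is in \cite{Survey}, where the theory is carried out for maps whose blow-ups are \emph{assumed} to converge strongly.

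For harmonic maps into closed manifolds, Lin \cite{Lin} showed that a loss of compactness produces a harmonic sphere. Stability excludes this when the target carries no stable harmonic sphere, by work of Hong and Wang \cite{HW} and Hsu \cite{Hsu}. Karpukhin and Stern \cite{KS} extended this to maps of bounded index. Our compactness proof follows their scheme. On the other side, singular points whose tangent map is constant were found by Hardt, Lin and Poon \cite{HLP}, and Jiang, Li and Yu \cite{JLY} use degenerating bubbles to prescribe singular sets. No obstacle is present in these works.

\subsection{Main results}

We use a very weak notion of stability. In the open set $\mathcal O(u):=\Omega\setminus\big(\Sigma(u)\cup\overline{u^{-1}(M)}\big)$, the map $u$ is a smooth harmonic map into $\partial M$. It has there the classical second variation
$$
Q_u(\xi):=\int\Big(|\nabla\xi|^2-\sum_i\langle R(\xi,D_iu)D_iu,\xi\rangle\Big)dx,
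$$
where $\xi$ is a Lipschitz section of $u^*T\partial M$ with compact support in $\mathcal O(u)$. Let $\ind(u)$ be the supremum of the dimensions of the spaces of such sections on which $Q_u$ is negative definite. We call $u$ \emph{stable} if $\ind(u)=0$. Minimizers are stable, and so is every stationary map when $m=2$. Note that nothing is required near the free boundary.

\begin{thm}\label{thm:reg}
Let $m\neq3$, and let $u\in W^{1,2}(B_2;\overline M)$ be a stationary constraint map with $\|u\|_{W^{1,2}(B_2)}\le\Lambda$ and $\ind(u)\le I<\infty$. There are $\delta,C>0$, depending only on $n$, $m$, $\partial M$, $\Lambda$ and $I$, such that
$$
\|u\|_{C^{1,1}(B_\delta(x))}\le C\qquad\forall\,x\in B_1\cap u^{-1}(M).
$$
In particular, $\Sigma(u)$ does not meet the free boundary in $B_1$.
\end{thm}

This rests on the following result, which supplies the compactness property asked for in \cite{Survey}.

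\begin{thm}\label{thm:cpt}
Let $m\neq3$, and let $u_k$ be stationary constraint maps, bounded in $W^{1,2}_\loc(\Omega)$, with $\ind(u_k)\le I<\infty$. Then a subsequence converges in $W^{1,2}_\loc(\Omega)$ to a stationary constraint map $u$ with $\ind(u)\le I$. The convergence also holds in $C^1_\loc(\Omega\setminus\Sigma(u))$.
\end{thm}

The difficulty in Theorem \ref{thm:cpt} is that $\ind(u_k)$ only sees the interior of the coincidence set. Maps close to an unstable bubble could hover slightly above the obstacle, and the instability would then go unnoticed. We exclude this with the mechanism of \cite{FGKS}. Below the critical scale the gradient satisfies a doubling inequality, and this forces the maps to lie \emph{on} the obstacle (Proposition \ref{prop:contact}). The same proposition then yields Theorem \ref{thm:reg}.

The value $m=3$ is special because holomorphic spheres in $\mathbb S^2$ are stable. Our last theorem shows that this is a true obstruction. It holds for the round obstacle, and for a stronger notion of stability that allows variations across the free boundary.

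\begin{thm}\label{thm:ex}
There is a stationary constraint map $u\in W^{1,2}(\mathbb B^4;\R^3\setminus\mathbb B^3)$ with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item $\Sigma(u)=\{0\}$, and $u(R\,\cdot)$ converges a.e.\ to a constant as $R\to0$.
\item There are $c,C>0$ such that $cR^2\le\sup_{B_R}(|u|-1)\le CR^2$ for $0<R<1$. Hence $0$ is a free boundary point.
\item If $\xi$ is a Lipschitz $\R^3$-valued map with compact support in $\mathbb B^4\setminus\{0\}$, and $\xi\cdot u=0$ on $\{|u|=1\}$, then
\begin{equation}\label{eq:strong}
\int\big(|D\xi|^2-|Du|^2|\xi|^2\chi_{\{|u|=1\}}\big)dx\ge0.
\end{equation}
In particular, $u$ is stable.
\end{enumerate}
\end{thm}

The direction $u/|u|$ is a perturbation of the meromorphic function $\e z_1^2/z_2$ on $\C^2$. Under blow-up at the origin, the energy of this function concentrates on the plane $\{z_2=0\}$. Away from the plane, the gradient stays bounded. Thus the discontinuity produces no large force in the obstacle problem for $|u|-1$, and we can tune the data so that $\{|u|>1\}$ just reaches the origin. The mechanism of \cite{FGKS} enters again here, to keep this set from disappearing. The main work is a gradient estimate for the perturbation that stays uniform inside the collapsing bubble.

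\begin{cor}\label{cor:class}
Let $n\ge4$. Consider the assertion that, for every uniformly convex obstacle in $\R^m$, the singular set is disjoint from the free boundary. It holds for all stable stationary constraint maps if and only if $m\ne3$. It holds for all stationary constraint maps if and only if $m=2$.
\end{cor}

\begin{rem}
We have no counterexample with $n=3$. In that dimension the question remains open for stable maps with $m=3$, and for maps of infinite index.
\end{rem}

\subsection{Organization of the paper}

Section \ref{sec:prelim} recalls known facts. Section \ref{sec:contact} derives exact contact from unique continuation, and Section \ref{sec:reg} proves Theorems \ref{thm:reg} and \ref{thm:cpt}. The map of Theorem \ref{thm:ex} is built in Section \ref{sec:ex}, and its stability is proved in Section \ref{sec:stab}. Appendix \ref{app:bubble} adapts Lin's extraction of a bubble to constraint maps.

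\subsection{Notation}

We write $D$ for derivatives in the domain, and $\nabla$ for derivatives in the target and for the connection on $u^*T\partial M$. A function is \emph{regular} if it lies in $W^{2,\ell}_\loc$ for all $\ell<\infty$. The H\"older seminorm of exponent $\frac12$ is $[\,\cdot\,]_{1/2}$. We set
$$
E(u,x,r):=r^{2-n}\int_{B_r(x)}|Du|^2,\qquad H(u,x,r):=\frac1{|B_r|}\int_{B_r(x)}|Du|^2 .
$$

\section{Preliminaries}\label{sec:prelim}

\subsection{The distance function}

The function $\rho$ and the nearest point projection $\Pi$ onto $\partial M$ are smooth in $\overline M$. Moreover, $\Hess\rho$ is nonnegative, and it is positive definite on $\nu^\perp$. Regular solutions of \eqref{eq:EL} satisfy
\begin{equation}\label{eq:rho}
\Delta(\rho\circ u)=\Hess\rho_u(Du,Du)\chi_{u^{-1}(M)}.
\end{equation}
The Hessian of $\hat\rho:=\rho+\rho^2$ is $(1+2\rho)\Hess\rho+2\nu\otimes\nu$, which is positive definite. Hence there is $c_0=c_0(\partial M)>0$ such that
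\begin{equation}\label{eq:rhohat}
\Delta(\hat\rho\circ u)\ge c_0|Du|^2\chi_{\{\hat\rho\circ u>0\}}\qquad\text{wherever }\rho\circ u\le1.
\end{equation}

\subsection{Known results for stationary maps}

Identity \eqref{eq:stat} gives the monotonicity formula
\begin{equation}\label{eq:mono}
E(u,x,R)-E(u,x,r)=2\int_{B_R(x)\setminus B_r(x)}|z-x|^{-n}\,|(z-x)\cdot Du|^2\,dz .
\end{equation}

\begin{thm}[$\e$-regularity]\label{thm:eps}
There is $\e_0=\e_0(n,m,\partial M)>0$ such that, if $u$ is a stationary constraint map in $B_{2r}(x)$ with $E(u,x,2r)\le\e_0$, then $u$ is regular and $|Du|\le1/r$ in $B_r(x)$.
\end{thm}

As noted in \cite[Section 2]{Survey}, this follows from the theorem of Rivi\`ere and Struwe \cite{RS}. Indeed, $\nu(u)\cdot Du=0$ a.e.\ on $u^{-1}(\partial M)$. So \eqref{eq:EL} reads $-\Delta u^i=\omega^{ij}\cdot Du^j$, with the antisymmetric potential
$$
\omega^{ij}=\big(\nu^i(u)\,D(\nu^j(u))-\nu^j(u)\,D(\nu^i(u))\big)\chi_{u^{-1}(\partial M)},\qquad|\omega|\le C|Du| .
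$$
By \eqref{eq:mono} the Morrey norms of $\omega$ and $Du$ are small, and \cite{RS} gives H\"older continuity. Continuous solutions of $|\Delta u|\le C|Du|^2$ are regular \cite[Chapter VI]{G}. The gradient bound then follows from the usual rescaling argument \cite{S}.

Consequently $\Sigma(u)=\{x:E(u,x,0^+)\ge\e_0\}$ and $\cH^{n-2}(\Sigma(u))=0$. So $\Sigma(u)$ has zero capacity and does not disconnect $\Omega$. By \eqref{eq:rho}, $\rho\circ u$ is subharmonic in $\Omega$, and therefore $u$ is locally bounded in terms of its $L^2$ norm. Following \cite{FGKS}, when $B_1(x)\subset\Omega$ and $x\notin\Sigma(u)$ we define the \emph{critical scale}
\begin{equation}\label{eq:crit}
r_u(x):=\sup\{r\in(0,1]:E(u,x,r)\le\e_0/4\}.
\end{equation}
It is locally bounded below away from $\Sigma(u)$. If $r_u(x)<1$, then $E(u,x,r_u(x))=\e_0/4$.

\begin{lem}[Weak limits]\label{lem:weak}
Let $u_k$ be stationary constraint maps, bounded in $W^{1,2}_\loc(\Omega)$. Along a subsequence, $u_k\rightharpoonup u$ and $|Du_k|^2dx\rightharpoonup\mu$. The ratio $r^{2-n}\mu(B_r(x))$ is nondecreasing in $r$, with a limit $\Theta(x)$ as $r\to0$. The set $Z:=\{\Theta\ge\e_0\}$ is closed and has locally finite $\cH^{n-2}$ measure. Finally, $u_k\to u$ in $C^1_\loc(\Omega\setminus Z)$, the map $u$ is regular in $\Omega\setminus Z$, and it solves \eqref{eq:EL} in $\Omega$.
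\end{lem}

\begin{proof}
All but the last claim follow from \eqref{eq:mono}, Theorem \ref{thm:eps} and a covering argument. In $\Omega\setminus Z$, the limit solves \eqref{eq:EL} with the characteristic function replaced by some $\theta\in[0,1]$ that vanishes on $u^{-1}(M)$. On $u^{-1}(\partial M)$ we have $\Delta(\rho\circ u)=0$ a.e., that is, $(1-\theta)\Hess\rho_u(Du,Du)=0$. So \eqref{eq:EL} holds in $\Omega\setminus Z$. It extends across $Z$, which has zero capacity.
\end{proof}

\subsection{Two linear facts}

The first is the strong unique continuation theorem \cite{A}.

\begin{thm}\label{thm:ucp}
Let $f$ be a non-constant regular map on a connected open set, with $|\Delta f|\le C|Df|$ locally. Then there is no point $x$ at which $H(f,x,r)=O(r^N)$ for all $N$.
\end{thm}

The second is the optimal estimate for the scalar obstacle problem, see for instance \cite{ALS}. If $w\ge0$ solves $\Delta w=f\chi_{\{w>0\}}$ in $B_R$, then
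\begin{equation}\label{eq:C11}
\sup_{B_{R/2}}\big(R^{-1}|Dw|+|D^2w|\big)\le C\big(R^{-2}\|w\|_{L^\infty(B_R)}+\|f\|_{L^\infty(B_R)}+R^{1/2}[f]_{1/2}\big).
\end{equation}

\section{From unique continuation to exact contact}\label{sec:contact}

The first lemma is a variant of \cite[Lemma 5.1]{FGKS}. In place of the negative power of the forcing term used there, we use a doubling property.

\begin{lem}\label{lem:core}
For every $L\ge1$ there is $\sigma=\sigma(n,L)>0$ with the following property. Let $w\ge0$ be regular, with $\Delta w\ge F\chi_{\{w>0\}}$ in $B_R(x)$ for some $F\ge0$. Set $r_j:=2^{-j}R$, and suppose that there are $a_j>0$ such that
$$
a_{j+1}\ge a_j/L,\qquad|\{F<a_j\}\cap B_{r_j}(x)|\le\sigma r_j^n\qquad\forall\,j\ge0 .
$$
If $\sup_{B_R(x)}w\le\sigma a_0R^2$, then $w(x)=0$.
\end{lem}

\begin{proof}
Let $m_j:=\sup_{B_{r_j}(x)}w$. Testing with a cutoff function, we see that the integral of $F\chi_{\{w>0\}}$ over $B_{3r_j/4}(x)$ is at most $Cr_j^{n-2}m_j$. Hence
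$$
|\{w>0\}\cap B_{3r_j/4}(x)|\le\Big(\sigma+\frac{Cm_j}{a_jr_j^2}\Big)r_j^n .
$$
Since $w$ is subharmonic, the mean value inequality on balls of radius $r_j/4$ gives
$$
m_{j+1}\le C\Big(\sigma+\frac{m_j}{a_jr_j^2}\Big)m_j .
$$
Choose $\sigma$ with $2C\sigma\le1/(4L)$. If $m_j\le\sigma a_jr_j^2$, then $m_{j+1}\le m_j/(4L)\le\sigma a_{j+1}r_{j+1}^2$. By induction, $m_j\to0$.
\end{proof}

Next we propagate a doubling inequality to smaller scales. This is a form of the three-annulus argument, cf.\ \cite{Simon}.

\begin{lem}\label{lem:doub}
Let $\sigma>0$, and let $L>1$ not be an integer power of $4$. There is $\beta=\beta(n,m,L,\sigma)>0$ with the following property. If $f$ is regular, $|\Delta f|\le\beta r^{-1}|Df|$ in $B_{2r}(x)$, and $0<H(f,x,2r)\le LH(f,x,r)<\infty$, then
$$
H(f,x,r)\le LH(f,x,r/2)\quad\text{and}\quad|\{|Df|^2<\beta H(f,x,r)\}\cap B_r(x)|\le\sigma r^n .
$$
\end{lem}

\begin{proof}
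Normalize so that $x=0$, $r=1$, $H(f,0,1)=1$, and $f$ has zero mean. Suppose that the claim fails for a sequence with $\beta\to0$. A subsequence converges, weakly in $W^{1,2}(B_2)$ and strongly in $W^{1,2}(B_1)$, to a harmonic map $f$. For this limit, $H(r):=H(f,0,r)$ has the form $\sum_{j\ge0}b_jr^{2j}$ with $b_j\ge0$. Also $H(1)=1$ and $H(2)\le L$.

If the first inequality fails along the subsequence, then $H(1/2)\le1/L$. By the Cauchy--Schwarz inequality, $1=H(1)^2\le H(2)H(1/2)\le1$. Equality forces a single $b_j$ to be nonzero and $L=H(2)=4^j$, which is excluded. If the second inequality fails, then $Df=0$ on a set of positive measure. This contradicts analyticity.
\end{proof}

\begin{prop}\label{prop:contact}
Let $u_k$ and $u$ be regular solutions of \eqref{eq:EL} in a connected open set $U$, with $u_k\to u$ in $C^1_\loc(U)$. Assume that $u$ is non-constant and $u(U)\subset\partial M$. Then, for every compact $K\subset U$, we have $u_k(K)\subset\partial M$ for all large $k$.
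\end{prop}

\begin{proof}
Otherwise there are $x_k\to x_0\in U$ with $u_k(x_k)\in M$, along a subsequence. In a fixed ball around $x_0$ we have $|\Delta u_k|\le C|Du_k|$, and likewise for $u$. By Theorem \ref{thm:ucp} there is $L>1$, not a power of $4$, such that
$$
H(u,x_0,2R)<LH(u,x_0,R)
$$
for arbitrarily small $R$. Take $\sigma$ from Lemma \ref{lem:core} and $\beta$ from Lemma \ref{lem:doub}, and fix such an $R$ with $CR\le\beta$.

For large $k$, the same strict inequality holds for $u_k$ at $x_k$. Applying Lemma \ref{lem:doub} at the scales $r_j=2^{-j}R$, we find inductively that
$$
F:=c_0|Du_k|^2\qquad\text{and}\qquad a_j:=c_0\beta H(u_k,x_k,r_j)
$$
satisfy the hypotheses of Lemma \ref{lem:core}. As $k\to\infty$, the number $a_0$ has a positive limit, while $\hat\rho\circ u_k\to0$ uniformly in $B_R(x_k)$. By \eqref{eq:rhohat} and Lemma \ref{lem:core}, $\hat\rho(u_k(x_k))=0$ for large $k$. This is a contradiction.
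\end{proof}

\begin{cor}\label{cor:index}
In the setting of Proposition \ref{prop:contact}, suppose that $Q_u$ is negative definite on a finite-dimensional space $V$ of sections with compact support in $U$. Then, for large $k$, the tangential projections of these sections along $u_k$ are supported in $\mathcal O(u_k)$. They form a space of the same dimension on which $Q_{u_k}$ is negative definite.
\end{cor}

\begin{proof}
The first claim is Proposition \ref{prop:contact}, applied to a compact neighborhood of the supports. The projection of each $\xi\in V$ converges to $\xi$ in $W^{1,\infty}$, so the quadratic forms converge as well.
\end{proof}

\section{Compactness and regularity near free boundaries}\label{sec:reg}

The assumption $m\ne3$ is used only in the next lemma. Its proof is that of Micallef and Moore \cite{MM}.

\begin{lem}\label{lem:MM}
Let $m\ne3$, and let $\phi\colon\R^2\to\partial M$ be a non-constant smooth harmonic map of finite energy. Then $Q_\phi(\xi)<0$ for some compactly supported section $\xi$.
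\end{lem}

\begin{proof}
By \cite{SU}, $\phi$ extends to a harmonic map on $\mathbb S^2$. For $m=2$ it would lift to a harmonic function, so $m\ge4$.

The holomorphic bundle $\phi^*T\partial M\otimes\C$ has rank at least three and is isomorphic to its dual. In its splitting into line bundles, at least two summands therefore have nonnegative degree. Hence there is a holomorphic section $\xi$ with $\xi\wedge\phi_z\not\equiv0$. The index formula of \cite{MM} reads
$$
Q_\phi(\operatorname{Re}\xi)+Q_\phi(\operatorname{Im}\xi)=4\int\Big(|\nabla_{\bar z}\xi|^2-\big\langle\mathcal R(\xi\wedge\phi_z),\overline{\xi\wedge\phi_z}\big\rangle\Big).
$$
The eigenvalues of the curvature operator $\mathcal R$ are products of two principal curvatures, so the right-hand side is negative. A logarithmic cutoff at infinity finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cpt}]
Let $u$, $\mu$ and $Z$ be as in Lemma \ref{lem:weak}. Suppose that $\cH^{n-2}(Z)>0$. By Lemma \ref{lem:bubble}, suitable rescalings of the $u_k$ converge in $C^1_\loc(\R^2\times\R^{n-2})$ to a map $\phi(x')$ as in Lemma \ref{lem:MM}. Let $\xi$ be the section given by that lemma. Then $\xi(x')\zeta(y)$ is a negative direction for the limit, provided that $\zeta\in C_c^\infty(\R^{n-2})$ has a small Rayleigh quotient. Translating in $y$, we obtain $I+1$ negative directions with disjoint supports. Since the index is invariant under rescaling, Corollary \ref{cor:index} gives $\ind(u_k)>I$ for some $k$. This is a contradiction.

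Thus $\cH^{n-2}(Z)=0$. Locally $\mu(B_r(x))\le Cr^{n-2}$, so $\mu(Z)=0$. Hence $\mu=|Du|^2dx$, and the convergence is strong. It follows that $u$ satisfies \eqref{eq:stat} and that $Z=\Sigma(u)$.

If $u$ is constant, its index is zero. Otherwise, by Theorem \ref{thm:ucp} on the connected set $\Omega\setminus\Sigma(u)$, it is non-constant on every component of $\mathcal O(u)$. Corollary \ref{cor:index} then gives $\ind(u)\le I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
We claim that $r_u\ge4\delta$ on $B_1\cap u^{-1}(M)$, for some $\delta$ as in the statement. Otherwise there are maps $u_k$ as in the theorem, and points $x_k\in B_1\cap u_k^{-1}(M)$, with $r_k:=r_{u_k}(x_k)\to0$. The $u_k$ are uniformly bounded in $B_{3/2}$, and $E(u_k,x_k,1)\le\Lambda^2$.

Choose integers $N_k\to\infty$ with $N_k^{2N_k+2}r_k\to0$. Among the radii $N_k^{2j+1}r_k$, $0\le j\le N_k$, there is one, $R_k$, such that
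$$
E(u_k,x_k,N_kR_k)-E(u_k,x_k,R_k/N_k)\le\Lambda^2/N_k .
$$
By Theorem \ref{thm:cpt} and \eqref{eq:mono}, a subsequence of $u_k(x_k+R_k\,\cdot)$ converges strongly to a $0$-homogeneous stationary map $\phi$ with $E(\phi,0,1)\ge\e_0/4$.

The subharmonic function $\rho\circ\phi$ has constant spherical means. So it is harmonic, and by homogeneity it is constant. If this constant were positive, $\phi$ would be harmonic, hence constant. Thus $\rho\circ\phi=0$, and the mean value inequality gives
\begin{equation}\label{eq:small}
\sup_{B_{R_k}(x_k)}\rho\circ u_k\to0 .
\end{equation}

We now pass to the critical scale. By Theorem \ref{thm:cpt} and \eqref{eq:small}, a subsequence of $v_k:=u_k(x_k+r_k\,\cdot)$ converges strongly to a stationary map $v\colon\R^n\to\partial M$ with $E(v,0,1)=\e_0/4$. The origin is a regular point of $v$, and the convergence is $C^1$ near it. By Theorem \ref{thm:ucp}, $v$ is not constant near the origin. Proposition \ref{prop:contact} gives $v_k(0)\in\partial M$ for large $k$, contrary to the choice of $x_k$. The claim follows.

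Theorem \ref{thm:eps} now bounds $u$ in $C^{1,1/2}(B_{3\delta/2}(x))$. We conclude as in \cite{FKS}. By \eqref{eq:rho} and \eqref{eq:C11}, $\rho\circ u$ is bounded in $C^{1,1}(B_\delta(x))$. Since $(\nabla\Pi)\nu=0$, we have $\Delta(\Pi\circ u)=\Hess\Pi_u(Du,Du)$, so $\Pi\circ u$ is bounded in $C^{2,1/2}(B_\delta(x))$. Finally, $u=\Pi\circ u+(\rho\circ u)\,\nu(\Pi\circ u)$.
\end{proof}

\section{A discontinuity on the free boundary of a round obstacle}\label{sec:ex}

We construct the map of Theorem \ref{thm:ex} on $B_{1/2}\subset\R^4$, which suffices by scaling. The construction has two small parameters. The first, $\e$, will be fixed, and the second, $\delta$, will tend to zero. In this section and the next, constants are \emph{absolute}: they depend neither on $\e$ and $\delta$ nor on the functions involved.

\subsection{The ansatz}

Write $x=(z_1,z_2)=(se^{i\theta_1},te^{i\theta_2})\in\C^2$ and $r:=|x|$. Given functions $h(s,t)$ and $W(s,t)\ge0$, set
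$$
g_0:=\log\frac{\e s^2}{t},\qquad g:=g_0+h,\qquad\tan\frac\vp2:=e^g,\qquad\psi:=2\theta_1-\theta_2,
$$
and define
$$
v:=(\sin\vp\,e^{i\psi},\cos\vp),\qquad\varrho:=1+\e^2W,\qquad u:=\varrho v .
$$
Thus $v$ is the inverse stereographic image of $\e e^hz_1^2/z_2$. With $\lambda:=\e e^hs^2$, we have
$$
\gamma:=\cos\vp=\frac{t^2-\lambda^2}{t^2+\lambda^2},\qquad\sin\vp=\frac{2\lambda t}{t^2+\lambda^2},\qquad D\vp=\sin\vp\,Dg .
$$
Moreover $\Delta g_0=0$ and $|Dg_0|^2=|D\psi|^2=4s^{-2}+t^{-2}$. Put
$$
p:=\frac{h_t}{t},\qquad q:=\frac{h_s}{s},\qquad J:=|Dg|^2-|Dg_0|^2=4q-2p+|Dh|^2 .
$$

Away from the two planes $\{st=0\}$, equation \eqref{eq:EL} for the obstacle $\overline{\mathbb B^3}$ splits into $\Delta\varrho=\varrho|Dv|^2\chi_{\{\varrho>1\}}$ and $\operatorname{div}(\varrho^2D\vp)=\varrho^2|D\psi|^2\sin\vp\cos\vp$. In terms of $W$ and $h$, these equations read
\begin{align}
\Delta W&=(1+\e^2W)f_h\,\chi_{\{W>0\}},\label{eq:W}\\
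\Delta h+\gamma J&=-2D\log\varrho\cdot Dg,\label{eq:h}
\end{align}
where
\begin{equation}\label{eq:f}
f_h:=\e^{-2}|Dv|^2=\frac{4e^{2h}s^2}{(t^2+\lambda^2)^2}\Big[t^2(2+sh_s)^2+s^2(1-th_t)^2+4t^2+s^2\Big].
\end{equation}
If
\begin{equation}\label{eq:apriori}
|h|\le1\quad\text{and}\quad s|Dh|\le1,
\end{equation}
then the bracket is comparable to $r^2$, and so
\begin{equation}\label{eq:Phi}
c\,\Phi\le f_h\le C\Phi,\qquad\Phi:=\frac{s^2r^2}{(t^2+\e^2s^4)^2}.
\end{equation}

\subsection{The obstacle problem at the threshold}

We first solve a truncated form of \eqref{eq:W} for a given $h$. The boundary value is chosen so that $W$ grows quadratically down to the scale $\delta$.

\begin{lem}\label{lem:W}
There are absolute constants $K,A\ge1$ and $\kappa,\eta_0>0$ such that the following holds for all small $\e$ and $\delta$. Let $h$ satisfy \eqref{eq:apriori} in $B_1$, and set $f:=\min\{f_h,A\}$. There is a unique $W=W_h\ge0$, constant on $\partial B_1$, such that
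\begin{equation}\label{eq:Wd}
\Delta W=(1+\e^2W)f\chi_{\{W>0\}}\ \text{ in }B_1,\qquad\max_{\overline B_1}\frac{W}{r^2+\delta^2}=K .
\end{equation}
It is a function of $(s,t)$ with $|DW|\le C$, and it depends continuously in $C^1(\overline B_1)$ on $h\in C^1$. Moreover:
\begin{enumerate}[label=\rm(\roman*)]
\item $\sup_{B_R}W\ge\eta_0R^2$ whenever $2K\delta\le R\le1$;
\item $W=0$ on $\{t\le\kappa s,\ s\ge\delta,\ r\le3/4\}$;
\item $f=f_h$ on $\{t\ge\kappa s\}$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: existence.} Fix for now any $K,A\ge1$ with $\e^2K\le1/2$. Let $W_\theta$ solve the obstacle problem in \eqref{eq:Wd} with boundary value $\theta\ge0$. It is the minimizer of a strictly convex functional. For $0<\theta<\theta'$, the comparison principle gives
$$
\frac{\theta'}{\theta}W_\theta\le W_{\theta'}\le W_\theta+\theta'-\theta .
$$
So the maximum in \eqref{eq:Wd} is continuous and strictly increasing in $\theta$, from $0$ to $\infty$. This determines $W$, and $W\le\theta\le2K$. The symmetry, the gradient bound and the continuous dependence follow from uniqueness and $W^{2,\ell}$ estimates.

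\emph{Step 2: choice of $K$.} We claim that for some absolute $K$, independent of $A$, the maximum in \eqref{eq:Wd} is attained only in $B_{K\delta}$. Otherwise there are $K_j\to\infty$, solutions $W_j$, and maximum points $x_j$ with $d_j:=|x_j|\ge K_j\delta_j$. The subharmonic functions $V_j(x):=W_j(d_jx)/(K_jd_j^2)$ satisfy, in $B_{1/d_j}$,
$$
0\le V_j\le r^2+K_j^{-2},\qquad0\le\Delta V_j\le\frac{C}{K_j}\frac{s^2r^2}{t^4},\qquad V_j(x_j/d_j)\ge1 .
$$
Along a subsequence, $1/d_j\to R_\infty\in[1,\infty]$. Also $V_j$ converges, locally uniformly in $B_{R_\infty}\setminus\{t=0\}$, to a harmonic function $V$ with $0\le V\le r^2$. The plane $\{t=0\}$ is removable, so $V\equiv0$ by the minimum principle.

If $R_\infty>1$, the mean value inequality gives $V_j(x_j/d_j)\to0$, a contradiction. If $R_\infty=1$, we use that the constant boundary value of $V_j$ is at least $1$. Boundary estimates away from $\{t=0\}$ show that the same is true of $V$, which is again a contradiction. We fix $K$ as in the claim.

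\emph{Step 3: proof of {\rm(i)}.} Let $x_*\in B_{K\delta}$ be a maximum point, so that $W(x_*)>0$. By \eqref{eq:Phi}, $f\ge F:=cs^2/R^2$ in $B_R$. In any ball of radius $d$, the set $\{s^2<\sigma'd^2\}$ has measure at most $\pi^2\sigma'd^4$. Hence Lemma \ref{lem:core} applies in $B_{R/2}(x_*)\subset B_R$, with $L=4$ and $a_j=c\sigma'r_j^2/R^2$ for a small absolute $\sigma'$. This gives (i).

\emph{Step 4: choice of $\kappa$ and $A$.} For small $\kappa$ we have $\Phi\le2\kappa^{-4}$ on $\{t\ge\kappa s\}$. So (iii) holds with $A:=C\kappa^{-4}$. Let $x_0$ be a point as in (ii), with $s=s_0$, and assume that $\e\le\kappa$. In $B_{\kappa s_0}(x_0)$ we have $f\ge c\kappa^{-4}$ and $W\le CKs_0^2$. If $W(x_0)>0$, then Lemma \ref{lem:core} with constant $F$ gives $c\kappa^{-2}s_0^2\le CKs_0^2$. This is false for a small absolute $\kappa$.
\end{proof}

\subsection{The angular equation}

We solve \eqref{eq:h} in the region
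$$
\cD:=\{s\ge\delta,\ t\ge0,\ (s-\delta)^2+t^2\le1\},
$$
with a Neumann condition on $\{s=\delta\}$ and a Dirichlet condition on the circular arc. To this end, we identify functions on $\cD$ with symmetric functions on the closed unit ball $\mathbf B\subset\R\times\R^4$, through $s=\delta+|y_0|$ and $t=|y'|$.

Let $X$ be the space of symmetric functions in $C^1(\mathbf B)$ that vanish on $\partial\mathbf B$, and let
$$
\cU:=\{h\in X:\ |h|<1,\ s|Dh|<1\}.
$$
We extend each $h\in\overline\cU$ by $h(s,t):=h(\delta,t)$ for $s<\delta$. Then \eqref{eq:apriori} holds in $B_1$, so $W_h$ is defined. Fix a radial $\zeta\in C_c^\infty(B_{3/4})$ with $\zeta=1$ in $B_{1/2}$, and set
\begin{align*}
G_h&:=2\zeta\,D\log(1+\e^2W_h)\cdot Dg,\\
L_h&:=\Delta+2\gamma Dg_0\cdot D=\partial_{ss}+\frac{1+4\gamma}{s}\partial_s+\partial_{tt}+\frac{1-2\gamma}{t}\partial_t .
\end{align*}
By Lemma \ref{lem:W}(ii), $G_h=0$ on $\cD\cap\{t\le\kappa s\}$. In the variable $y$,
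$$
L_h=\Delta_y+\frac{1+4\gamma}{s}\partial_s-\frac{4}{t^2+\lambda^2}\,y'\cdot D_{y'},
$$
which has bounded coefficients for fixed $\e$ and $\delta$. For $\tau\in[0,1]$ we consider regular solutions $h\in\overline\cU$ of
\begin{equation}\label{eq:tau}
L_hh+\gamma|Dh|^2=-\tau G_h\quad\text{in }\mathbf B .
\end{equation}
For $\tau=1$, this is \eqref{eq:h} in $\cD\cap B_{1/2}$.

\begin{lem}\label{lem:basic}
Let $h\in\overline\cU$ solve \eqref{eq:tau}. Then, in $\cD$,
$$
|DG_h|\le C\e^2s^{-2},\qquad|h|\le C\e^2\big(1-(s-\delta)^2-t^2\big).
$$
\end{lem}

\begin{proof}
By \eqref{eq:Phi}, there is an absolute $\kappa'<\kappa$ such that $f=A$ on $\{t\le2\kappa's\}$ when $\e$ is small. Consider a point of $\cD$ with $t\ge\kappa's/8$ and $r\le7/8$. On the ball of radius $cs$ around it in $\mathbf B$, \eqref{eq:apriori} and \eqref{eq:tau} give $|\Delta_yh|\le Cs^{-2}$. Hence $[Dh]_{1/2}\le Cs^{-3/2}$ on a smaller such ball.

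We insert this into \eqref{eq:f}. On $\{t\ge\kappa's,\ \delta/4\le r\le7/8\}$ we obtain $f_h\le Cs^2/r^2$, and $[f_h]_{1/2}\le Cs^{3/2}/r^2$ on balls of radius $cs$. For $s<\delta$, we use here the estimate for $Dh$ at the point $(\delta,t)$. It follows that $[f]_{1/2}\le Cr^{-1/2}$ on $B_{r/8}(x)$ whenever $\delta/2\le r=|x|\le3/4$. Since $W\le Cr^2$ on these balls, \eqref{eq:C11} yields
$$
|DW|\le Cr,\qquad|D^2W|\le C\qquad\text{for }\delta/2\le r\le3/4 .
$$

Schauder estimates on balls of radius $cs$ now give $|D^2h|\le Cs^{-2}$ on the support of $G_h$. There we also have $|Dg_0|\le C/s$ and $|D^2g_0|\le C/s^2$. The bound for $DG_h$ follows.

By symmetry $W_s=0$ on $\{s=0\}$, so $|W_s|\le Cs$ in $\cD\cap B_{3/4}$. In the same region $|W_t|\le Ct$, because $W=0$ for $t\le\kappa s$. Therefore $|DW\cdot Dg_0|\le C$, and $|G_h|\le C\e^2+|Dh|^2$. By \eqref{eq:tau},
$$
L_he^{\pm2h}=e^{\pm2h}\big(\pm2L_hh+4|Dh|^2\big)\ge-C\e^2 .
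$$
On the other hand, since $|\gamma|\le1$,
$$
L_h\big(1-|y|^2\big)=-6+4\gamma-2(1+4\gamma)\frac{s-\delta}{s}\le-2 .
$$
The maximum principle gives $e^{\pm2h}-1\le C\e^2(1-|y|^2)$, as desired.
\end{proof}

Where $t<\kappa s$, equation \eqref{eq:tau} has smooth coefficients in $(s,y')$ and no source. So $h$ is smooth there up to the boundary, and even in $t$. It follows that $p$ and $q$ are continuous on $\cD$. By Lemma \ref{lem:basic} and elliptic regularity, they are regular in the interior, and $C^1$ up to $\{s=\delta,\ t<1\}$. Set
$$
b:=\frac1r+\frac1{100s},\qquad\vartheta:=10^{-3},\qquad\omega(h):=\max_\cD\frac{\max\{|p|,(2+\vartheta)|q|\}}{b}.
$$

The next lemma is the heart of the construction. Interior estimates degenerate inside the bubble, whose width is of order $\e s^2$. We use instead that $p$ and $q$ solve a cooperative system, in which the large coefficient has a favorable sign.

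\begin{lem}\label{lem:grad}
There is an absolute $\omega_0>0$ such that, for small $\e$, every solution $h\in\overline\cU$ of \eqref{eq:tau} with $\omega(h)\le\omega_0$ satisfies $\omega(h)\le C\e^2$.
\end{lem}

\begin{proof}
Write $\omega=\omega(h)$, and assume that $\omega>0$. On $\cD$ we have $r\le2$, $\frac12\le b\le2/s$ and $|Db|\le2/s^2$. Hence $|p|,|q|\le2\omega/s$, and $|Dh|\le\omega rb\le4\omega/s$.

\emph{Step 1: the system.} We have $D\gamma=-\sin^2\vp\,Dg$, and
$$
t^{-1}J_t=2Dg\cdot Dp+2p^2,\qquad s^{-1}J_s=2Dg\cdot Dq+2q^2 .
$$
Applying $t^{-1}\partial_t$ and $s^{-1}\partial_s$ to $\Delta h+\gamma J=-\tau G_h$, we find
\begin{align}
L_1p+2\gamma\big(Dh\cdot Dp+p^2\big)+\sin^2\vp\,(t^{-2}-p)J&=-\tau t^{-1}\partial_tG_h,\label{eq:p}\\
L_2q+2\gamma\big(Dh\cdot Dq+q^2\big)-\sin^2\vp\,(2s^{-2}+q)J&=-\tau s^{-1}\partial_sG_h,\label{eq:q}
\end{align}
where $L_1:=L_h+2t^{-1}\partial_t$ and $L_2:=L_h+2s^{-1}\partial_s$. By Lemma \ref{lem:basic}, both right-hand sides are $O(\e^2s^{-3})$.

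\emph{Step 2: the barrier.} For $i=1,2$ we compute
$$
L_i\frac1r=-\frac{3+2\gamma}{r^3}\le-\frac1{r^3},\qquad L_1\frac1s=\frac{1-4\gamma}{s^3},\qquad L_2\frac1s=-\frac{1+4\gamma}{s^3}.
$$
If $t\le s$, then $r^3\le3s^3$. If $t\ge s$, then $\gamma\ge1/2$ for small $\e$. Therefore
\begin{equation}\label{eq:barrier}
L_ib\le-\frac1{4s^3}\ \text{ if }t\le s,\qquad L_ib\le-\frac1{100s^3}\ \text{ if }t\ge s .
\end{equation}

\emph{Step 3: boundary points.} Consider a point where the maximum defining $\omega$ is attained. On the circular arc, $Dh$ is a multiple of $(s-\delta,t)$, and $|Dh|\le C\e^2$ by Lemma \ref{lem:basic}. So $|p|,|q|\le C\e^2$ there, and we are done if the point lies on the arc. On the rest of $\{s=\delta\}$ we have $q=0$, $p_s=0$ and $b_s<0$, so the point cannot lie there.

\emph{Step 4: the remaining points.} At any other point, one of the functions $\pm p-\omega b$ and $\pm(2+\vartheta)q-\omega b$ has a local maximum equal to zero. We apply the maximum principle at this point, in Bony's form for regular functions \cite{B}. This is also legitimate on $\{t=0\}$. Indeed, there $\gamma=-1$, and $t^{-1}\partial_t$ acts as $\partial_{tt}$ with a positive coefficient.

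At the maximum point, the gradient of the relevant function, $p$ or $q$, is $O(\omega s^{-2})$. So the second term in its equation, \eqref{eq:p} or \eqref{eq:q}, is $O(\omega^2s^{-3})$. It remains to examine the terms containing $J$.

If $t\ge s$, then $\sin^2\vp\le C\e^2s^2$ and $|J|\le Cs^{-2}$. So these terms are $O(\e^2s^{-2})$, and \eqref{eq:barrier} gives
\begin{equation}\label{eq:gap}
\omega\le C(\e^2+\omega^2).
\end{equation}

Now let $t\le s$. If $\omega_0$ is small, then
$$
t^{-2}-p>0,\qquad0<2s^{-2}+q\le3s^{-2},\qquad|Dh|^2\le\tfrac12\vartheta\omega b .
$$
Suppose first that $\pm p=\omega b$ at the point. Then
$$
\pm J\le\Big(\frac4{2+\vartheta}-2\Big)\omega b+|Dh|^2\le0 .
$$
Hence \eqref{eq:p} gives $L_1(\pm p)\ge-C(\e^2+\omega^2)s^{-3}$. Comparing with \eqref{eq:barrier}, we obtain \eqref{eq:gap}.

Suppose next that $\pm(2+\vartheta)q=\omega b$. Then $\pm J\ge-2\vartheta\omega b\ge-4\vartheta\omega/s$. Hence \eqref{eq:q} and \eqref{eq:barrier} give
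$$
-\frac{\omega}{12s^3}\ge L_2(\pm q)\ge-\frac{12\vartheta\omega+C(\e^2+\omega^2)}{s^3}.
$$
Since $12\vartheta<1/12$, we obtain \eqref{eq:gap} once more. For small $\omega_0$, \eqref{eq:gap} proves the lemma.
\end{proof}

\begin{prop}\label{prop:exist}
For small $\e$ and $\delta$, equation \eqref{eq:tau} with $\tau=1$ has a solution $h\in\cU$ with $|h|\le C\e^2$ and $|p|+|q|\le C\e^2/s$.
\end{prop}

\begin{proof}
For $h\in\overline\cU$, let $Th\in X$ be the solution $\tilde h$ of the linear Dirichlet problem
$$
L_h\tilde h+\gamma Dh\cdot D\tilde h=-G_h,
$$
where $\gamma$ is computed from $h$. By Lemma \ref{lem:W} and the $W^{2,\ell}$ theory \cite[Chapter 9]{GT}, the map $T\colon\overline\cU\to X$ is continuous and compact. Equation \eqref{eq:tau} is equivalent to $h=\tau Th$.

Let $\mathcal C$ be the connected component of $(0,0)$ in the set of solutions $(\tau,h)\in[0,1]\times\overline\cU$. By the continuation theorem of Leray and Schauder \cite{LS}, $\mathcal C$ meets either $\{\tau=1\}$ or $[0,1]\times\partial\cU$.

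For fixed $\e$ and $\delta$, solutions are bounded in $C^3$ near $\{t=0\}$. Thus $\omega$ is continuous on $\mathcal C$. If $C\e^2<\omega_0$, then Lemma \ref{lem:grad} and connectedness give $\omega\le C\e^2$ on all of $\mathcal C$. Together with Lemma \ref{lem:basic}, this gives $|h|+s|Dh|\le C\e^2<1$ on $\mathcal C$. So $\mathcal C$ avoids $\partial\cU$, and it reaches $\tau=1$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm:ex}(i)--(ii)]
Fix a small $\e$, and let $\delta\to0$ in Proposition \ref{prop:exist}. The functions $W$ are bounded in $W^{2,\ell}(B_1)$. The functions $h$ are bounded in $W^{2,\ell}$ on compact subsets of $B_{1/2}\cap\{s>0\}$. Hence a subsequence converges locally in $C^1$ to a pair $(W,h)$ such that, in $B_{1/2}$,
\begin{equation}\label{eq:final}
\begin{gathered}
|h|\le C\e^2,\qquad|p|+|q|\le C\e^2/s,\qquad|DW|\le C,\\
0\le W\le Kr^2,\qquad W=0\text{ on }\{t\le\kappa s\},\qquad\sup_{B_R}W\ge\eta_0R^2\quad(R\le\tfrac12).
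\end{gathered}
\end{equation}
By Lemma \ref{lem:W}(iii), the truncation of $f_h$ is inactive on $\{W>0\}$. Hence \eqref{eq:W} and \eqref{eq:h} hold, and $u$ solves \eqref{eq:EL} away from $\{st=0\}$.

By \eqref{eq:Phi}, $u$ is locally Lipschitz in $B_{1/2}\setminus\{0\}$. On $\{t\ge s\}$ we have $\Phi\le2$. On $\{t\le s\}$ we have $\e^2\Phi\le2\e^2s^4(t^2+\e^2s^4)^{-2}$, and the integral of this function over each plane $\{z_1=\mathrm{const}\neq0\}$ is $2\pi$. Therefore
\begin{equation}\label{eq:energy}
\int_{B_R}|Du|^2\,dx\le CR^2 .
\end{equation}
So $u\in W^{1,2}(B_{1/2})$. Since the two planes have zero capacity, $u$ solves \eqref{eq:EL} in $B_{1/2}$. In particular, it is regular away from the origin.

In the punctured ball we have $\Delta u\cdot D_iu=0$ a.e., so \eqref{eq:stat} holds for vector fields supported there. By \eqref{eq:energy}, cutting off a general field in $B_R$ produces an error $O(R)$. Hence $u$ is stationary.

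Finally, $v=(0,0,1)$ on $\{s=0\}$ and $v=(0,0,-1)$ on $\{t=0\}$, so $\Sigma(u)=\{0\}$. Also $u(Rx)\to(0,0,1)$ as $R\to0$ whenever $z_2\ne0$. Property (ii) is contained in \eqref{eq:final}.
\end{proof}

\section{Stability of the example}\label{sec:stab}

Holomorphic maps between K\"ahler manifolds are stable \cite{Lich}. To pass from $\e z_1^2/z_2$ to its perturbation $v$, we need a coercive form of this fact.

We make $v^*T\mathbb S^2$ a complex line bundle by letting $i$ act as $v\times{}$. With $z_j=x_j+iy_j$, set
$$
|\bar\partial\eta|^2:=\sum_{j=1}^2\big|(\nabla_{x_j}+i\nabla_{y_j})\eta\big|^2,\qquad d:=(s^4+t^2)^{1/4}.
$$
In $B_{1/2}$ we have $s\le d\le1$ and $t\le d^2$. Away from $\{st=0\}$ we use the frame $e_1:=\partial v/\partial\vp$, $e_2:=v\times e_1$. We identify $\eta=\eta_1e_1+\eta_2e_2$ with the function $\eta_1+i\eta_2$, so that
$$
\nabla\eta=D\eta+i\cos\vp\,D\psi\,\eta .
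$$

\begin{lem}\label{lem:hardy}
Every Lipschitz section $\eta$ of $v^*T\mathbb S^2$ with compact support in $B_{1/2}\setminus\{0\}$ satisfies
$$
\int\frac{|\eta|^2}{d}\,dx\le20\int|\bar\partial\eta|^2\,dx .
$$
\end{lem}

\begin{proof}
Consider the holomorphic action $(z_1,z_2)\mapsto(e^{\tau+i\sigma}z_1,e^{2(\tau+i\sigma)}z_2)$. It is generated by
$$
\partial_\tau=s\partial_s+2t\partial_t,\qquad\partial_\sigma=\partial_{\theta_1}+2\partial_{\theta_2}.
$$
Both fields annihilate $\psi$, so the connection is trivial along the orbits. By the Cauchy--Schwarz inequality,
$$
|(\partial_\tau+i\partial_\sigma)\eta|^2\le(s^2+4t^2)|\bar\partial\eta|^2\le5d\,|\bar\partial\eta|^2 .
$$

Parametrize each orbit so that $d=e^\tau$. The Jacobian of the action is $e^{6\tau}$. Hence $d^{-1}dx$ is the product of $e^{5\tau}d\tau\,d\sigma$ and a measure on the space of orbits. On each orbit, expand $\eta=\sum_{k\in\mathbb Z}c_k(\tau)e^{ik\sigma}$, where the $c_k$ have compact support. Integrating by parts after the substitution $\tilde c_k=e^{5\tau/2}c_k$, we get
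$$
\int|c_k'-kc_k|^2e^{5\tau}d\tau\ge\Big(k+\frac52\Big)^2\int|c_k|^2e^{5\tau}d\tau\ge\frac14\int|c_k|^2e^{5\tau}d\tau .
$$
Summing over $k$ and integrating over the orbits, we obtain the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}(iii)]
Write $\xi=\alpha v+\eta$ with $\eta\cdot v=0$. By assumption and \eqref{eq:final}, $\alpha=0$ on $\{t\le\kappa s\}$. We have
$$
|D\xi|^2=|D\alpha-\eta\cdot Dv|^2+|\nabla\eta+\alpha Dv|^2,\qquad|Du|^2\chi_{\{|u|=1\}}\le|Dv|^2 .
$$
Set
$$
\mathcal Q(\eta):=\int\big(|\nabla\eta|^2+|\eta\cdot Dv|^2-|Dv|^2|\eta|^2\big)dx .
$$
We integrate the term $2\alpha\,Dv:\nabla\eta$ by parts, using that $\eta\cdot\Delta v=-2D\log\varrho\cdot(\eta\cdot Dv)$. This shows that the left-hand side of \eqref{eq:strong} is at least
$$
\mathcal Q(\eta)+\int\Big(|D\alpha|^2-4\big(D\alpha-\alpha D\log\varrho\big)\cdot(\eta\cdot Dv)\Big)dx .
$$
On $\{t\ge\kappa s\}$ we have $|Dv|\le C\e$, by \eqref{eq:Phi}. Using the Poincar\'e inequality for $\alpha$, we see that the last expression is at least
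\begin{equation}\label{eq:lower}
\mathcal Q(\eta)-C\e^2\int|\eta|^2dx .
\end{equation}

We now estimate $\mathcal Q$. The curvature of the bundle is $-i$ times the pull-back of the area form, which is $\sin\vp\,d\vp\wedge d\psi$. Thus an integration by parts gives
$$
\int|\nabla\eta|^2dx=\int\big(|\bar\partial\eta|^2+\sin^2\vp\,(Dg\cdot Dg_0)|\eta|^2\big)dx .
$$
Since $D\vp\perp D\psi$, we also have
$$
|Dv|^2|\eta|^2-|\eta\cdot Dv|^2=\sin^2\vp\,\big(|Dg_0|^2\eta_1^2+|Dg|^2\eta_2^2\big).
$$
Therefore
$$
\mathcal Q(\eta)=\int|\bar\partial\eta|^2dx+\int\sin^2\vp\,\big((Dg_0\cdot Dh)\,\eta_1^2-(Dg\cdot Dh)\,\eta_2^2\big)dx .
$$

By \eqref{eq:final}, $|Dg_0\cdot Dh|=|2q-p|\le C\e^2/s$ and $|Dh|^2\le C\e^4d^2/s^2$. Moreover $\sin^2\vp\le\min\{1,Cs^4/t^2\}\le Cs^4/d^4$. So the last integrand is bounded in absolute value by $C\e^2|\eta|^2/d$. By Lemma \ref{lem:hardy}, the quantity \eqref{eq:lower} is at least
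$$
\Big(\frac1{20}-C\e^2\Big)\int\frac{|\eta|^2}{d}\,dx,
$$
which is nonnegative for small $\e$. This proves \eqref{eq:strong}. For tangent fields supported in $\mathcal O(u)$, the left-hand side of \eqref{eq:strong} equals $Q_u(\xi)$, so $u$ is stable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
The positive statements follow from Theorem \ref{thm:reg}, after localizing and rescaling. For the negative ones, extend the map of Theorem \ref{thm:ex} constantly in $n-4$ further variables. It remains stationary, and it remains stable by Fubini's theorem. Composing with the inclusion $\R^3\subset\R^m$, we obtain a stationary example with obstacle $\overline{\mathbb B^m}$ for every $m\ge3$.
\end{proof}

\appendix

\section{Extraction of a bubble}\label{app:bubble}

The argument below is due to Lin \cite{Lin} in the case of closed targets. We write $x=(x',y)\in\R^2\times\R^{n-2}$.

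\begin{lem}\label{lem:bubble}
In the setting of Lemma \ref{lem:weak}, assume that $\cH^{n-2}(Z)>0$. Then there are compositions of the maps $u_k$ with similarities of $\R^n$ that converge in $C^1_\loc(\R^n)$ to a map $\phi(x')$. Here $\phi\colon\R^2\to\partial M$ is a non-constant smooth harmonic map of finite energy.
\end{lem}

\begin{proof}
We work in a compact subset of $\Omega$. So all the rescalings below are uniformly bounded, and so are their normalized energies. We shall use twice the following consequence of \eqref{eq:stat}:
\begin{itemize}
\item[$(*)$] if $D_yv_k\to0$ in $L^2_\loc$ for such a sequence of stationary maps, then every limit of the measures $|Dv_k|^2dx$ is invariant under translations in $y$.
\end{itemize}

\emph{Step 1: almost invariant rescalings.} Fix $\beta>0$. For some $r_0>0$, the set
$$
Y:=\{x\in Z:\ r^{2-n}\mu(B_r(x))\le\Theta(x)+\beta\ \text{ for all }r\le r_0\}
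$$
has positive $\cH^{n-2}$ measure. We claim that, for some $a=a(n)>0$ and arbitrarily small $r$, there are points $x_0\in Y$ and $x_1,\dots,x_{n-2}\in Y\cap B_r(x_0)$, each at distance at least $ar$ from the affine span of the preceding ones. Otherwise, for small $r$, every set $Y\cap B_r(x)$ with $x\in Y$ would lie within $ar$ of an $(n-3)$-plane. It could then be covered by $Ca^{3-n}$ balls of radius $ar$ centered on $Y$. If $Ca\le1/2$, iterating this covering would give $\cH^{n-2}(Y)=0$.

Take such points with $6r\le r_0$. By \eqref{eq:mono},
$$
\limsup_{k\to\infty}\int_{B_{4r}(x_0)}|(x-x_i)\cdot Du_k|^2dx\le C\beta r^n\qquad\forall\,i .
$$
Taking differences, we control the derivatives in the directions $x_i-x_0$. We now rescale, rotate, and take a diagonal sequence as $\beta\to0$. This gives maps $v_k$ on $B_4$ with
$$
\int_{B_4}|D_yv_k|^2dx\to0,\qquad E(v_k,0,1/k)\ge\e_0/2 .
$$

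\emph{Step 2: choice of a slice.} The projection of $\Sigma(v_k)$ to the $y$-plane is a null set. By the weak $L^1$ estimate for the maximal function, we can therefore choose $|y_k|\le1$ such that $\{|x'|\le2\}\times\{y_k\}$ avoids $\Sigma(v_k)$ and
\begin{equation}\label{eq:slice}
\sup_{0<r\le1}r^{2-n}\int_{\{|x'|<2,\ |y-y_k|<r\}}|D_yv_k|^2dx\to0 .
\end{equation}
For $|x'|\le1$, let $r_k(x')$ be the critical scale \eqref{eq:crit} of $v_k$ at $(x',y_k)$. It has a positive infimum for each $k$. By $(*)$, we have $\liminf_kE(v_k,(0,y_k),r)\ge\e_0/2$ for every $r\in(0,1]$. Hence $r_k(0)\to0$.

Choose $|x_k'|<1$ at which $r_k(x')/(1-|x'|)$ is at most twice its infimum, and set $\lambda_k:=r_k(x_k')$. Then $\lambda_k/(1-|x_k'|)\to0$. Moreover, $r_k(x')\ge\lambda_k/4$ whenever $|x'-x_k'|\le(1-|x_k'|)/2$.

\emph{Step 3: the limit.} Let $\tilde v_k:=v_k((x_k',y_k)+\lambda_k\,\cdot)$. By \eqref{eq:slice}, $D_y\tilde v_k\to0$ in $L^2_\loc(\R^n)$. Also $E(\tilde v_k,0,1)=\e_0/4$, and $E(\tilde v_k,(x',0),1/4)\le\e_0/4$ for each $x'$ and large $k$.

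So the limit measure has density less than $\e_0$ on $\{y=0\}$, and by $(*)$ the same holds everywhere. By Lemma \ref{lem:weak}, a subsequence converges in $C^1_\loc(\R^n)$ to a bounded regular solution $\phi(x')$ of \eqref{eq:EL} with $E(\phi,0,1)=\e_0/4$. Its energy on $\R^2$ is finite, because the normalized energies are bounded.

The function $\rho\circ\phi$ is bounded and subharmonic on $\R^2$, so it is constant. If the constant were positive, $\phi$ would be bounded and harmonic, hence constant. Thus $\phi$ takes values in $\partial M$, and it is a smooth harmonic map.
\end{proof}

\end{document}
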